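\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Res}{{\mathcal R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short existence proof for Navier--Stokes--Korteweg equations]{A short global existence proof for \\ compressible Navier--Stokes--Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J\"ungel and Philipp proved that the Navier--Stokes--Korteweg equations on the three-dimensional torus, with viscosity $\nu\rho$ and capillarity $\kappa\rho^\alpha$, $-1\le\alpha\le0$, have global weak solutions for large data with vacuum. We give a short, self-contained proof of this theorem. It uses a single Galerkin scheme whose basis functions contain cutoffs of the density. The Galerkin solutions have positive density and satisfy an exact entropy identity, and the error caused by the cutoffs is controlled by the entropy alone. Drag terms, artificial pressures, higher-order regularizations, commutator estimates, and the renormalization of the velocity are not needed. The proof covers the larger range $-30/19<\alpha<1$.
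\end{abstract}

\maketitle

\section{Introduction}

Korteweg models describe compressible fluids whose free energy depends on the gradient of the density. If the viscosity vanishes with the density, the natural estimates give no information on the velocity in vacuum, and the known constructions of weak solutions pass through long chains of regularized problems. The aim of this paper is to replace such a chain by one approximate problem.

We consider the equations for the density $\rho$ and the velocity $v$,
\begin{align}
  & \pa_t\rho + \diver(\rho v) = 0, \label{1.mass} \\
  & \pa_t(\rho v) + \diver(\rho v\otimes v) + \na p(\rho)
  = \nu\diver(\rho\D(v)) + \diver\K(\rho), \label{1.mom}
\end{align}
in $\Omega_T=(0,T)\times\Omega$, where $\Omega=\T^3$, with the initial conditions
\begin{align}\label{1.ic}
  \sqrt\rho(0,\cdot)=\sqrt{\rho^0},\quad
  (\sqrt\rho v)(0,\cdot)=\sqrt{\rho^0}v^0\quad\mbox{in }\Omega.
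\end{align}
Here $p(\rho)=\rho^\gamma$, $\D(v)=\frac12(\na v+\na v^T)$, and $\K(\rho)$ is the Korteweg tensor \cite{DuSe85} for the capillarity function $\kappa\rho^\alpha$. Throughout the paper, we write
\begin{align*}
  \theta=\frac{\alpha}{2}+1,\quad \lambda=\rho^\theta,\quad c=\frac{\nu}{2}.
\end{align*}
In this notation, the capillary force is
\begin{align}\label{1.K}
  \diver\K(\rho)=\frac{\kappa}{\theta}\rho\na(\rho^{\theta-1}\Delta\lambda)
  =\frac{\kappa}{\theta}\na(\lambda\Delta\lambda)
  -\frac{\kappa}{\theta^2}\Delta\lambda\na\lambda.
\end{align}
The values $\alpha=0$ and $\alpha=-1$ correspond to the diffuse-interface model and to the quantum Navier--Stokes model, respectively.

\subsection{State of the art}

Bresch, Desjardins, and Lin \cite{BDL03} found the additional estimate now called the BD entropy inequality. They treated $\alpha=0$ with test functions of the form $\rho\psi$, which vanish in vacuum. J\"ungel \cite{Jue10} used the same notion of solution for $\alpha=-1$. For the quantum model, solutions with the usual test functions were obtained by Vasseur and Yu \cite{VaYu16} in the presence of drag terms, and without drag by Antonelli and Spirito \cite{AnSp17}, for a range of the parameters, and by Lacroix-Violet and Vasseur \cite{LaVa18}. The latter work rests on a renormalization of the velocity. Antonelli and Spirito \cite{AnSp19,AnSp22} combined this renormalization with a truncation of large densities and settled the case $\alpha=0$. General power laws in one dimension are studied in \cite{GeLe16,ABS25}.

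The closest work is that of J\"ungel and Philipp \cite{JuPh26}, who proved global existence for all $\alpha\in[-1,0]$. They solve a system with five regularization parameters by a Galerkin method and remove four of the parameters. They then show, by mollification and truncation, that the resulting weak solutions are renormalized solutions. The last parameter is removed in the renormalized formulation, from which the weak formulation is finally recovered. We prove their theorem without using any of these steps or any of the results quoted above.

\subsection{Key ideas}

The proof combines three observations.

First, {\em it is enough to truncate the density}. If \eqref{1.mom} is multiplied by $\beta(\rho)$, where $\beta\in C_0^\infty(0,\infty)$, the terms containing $\beta'$ add up to $\rho\beta'(\rho)g$, and $g$ is bounded in $L^1(\Omega_T)$ by the entropy estimate. For a logarithmic cutoff, the factor $\rho\beta'(\rho)$ is uniformly small. On the other hand, the capillarity bounds $\beta(\rho)\rho v$ in $L^2(0,T;W^{1,3/2}(\Omega))$, which is enough to pass to the limit in the truncated convective term. Density-dependent test functions and the use of the $H^2$ bound on the density for the compactness of the momentum go back to \cite{BDL03,Jue10}. In contrast to \cite{AnSp19,AnSp22,JuPh26}, we cut off small densities as well as large ones and leave the velocity untouched.

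Second, {\em one test function yields all estimates}. In terms of the effective velocity $u=v+c\na\log\rho$, the mass equation is parabolic, and testing \eqref{1.mom} with $u$ gives the average of the energy and BD entropy identities. This is the $\kappa$-entropy of Bresch, Desjardins, and Zatorska \cite{BDZ15} with mixture parameter $1/2$; see also \cite{Jue10}. As in \cite{BDZ15}, we discretize $u$ instead of $v$.

Third, {\em the cutoffs can be put into the Galerkin basis}. We look for $u$ as a linear combination of functions $\beta_k(\rho(t,x))e_j(x)$ and test \eqref{1.mom} with the same functions. Then the entropy identity and the truncated momentum equation are both available at the discrete level. Moreover, $u$ vanishes where $\rho$ is very small or very large, so that the density stays positive by the maximum principle. The basis may become linearly dependent, and we compensate for this by adding $1/n$ times the identity to the mass matrix. A similar remedy is familiar from moving finite elements \cite{MiMi81}. We are not aware of an earlier use of such a basis for \eqref{1.mass}--\eqref{1.mom}.

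\subsection{Main result}

We assume that
\begin{align}\label{1.data}
  \rho^0\ge0,\quad \rho^0\in L^\gamma(\Omega),\quad
  \sqrt{\rho^0},\ (\rho^0)^\theta\in H^1(\Omega),\quad
  \sqrt{\rho^0}v^0\in L^2(\Omega;\R^3).
\end{align}

\begin{definition}[Weak solution]\label{def.weak}
A pair $(\sqrt\rho,\sqrt\rho v)$ is a weak solution to \eqref{1.mass}--\eqref{1.ic} on $[0,T]$ if there is a matrix field $\T_\nu$, with symmetric part $\mathbb{S}_\nu$, such that
\begin{equation}\label{1.reg}
\begin{aligned}
  & \sqrt\rho v,\ \na\sqrt\rho,\ \na\lambda\in L^\infty(0,T;L^2(\Omega)),
  &&\rho\in L^\infty(0,T;L^\gamma(\Omega)), \\
  & \T_\nu,\ \na\rho^{\gamma/2},\ \Delta\lambda\in L^2(\Omega_T),
  &&\na\sqrt\lambda\in L^4(\Omega_T),
\end{aligned}
\end{equation}
the relation
\begin{align}\label{1.T}
  \sqrt{\nu\rho}\,\T_\nu=\nu\na(\rho v)-2\nu\sqrt\rho v\otimes\na\sqrt\rho
\end{align}
holds a.e.\ in $\Omega_T$, and all $\phi\in C_0^\infty([0,T)\times\Omega)$ and $\psi\in C_0^\infty([0,T)\times\Omega;\R^3)$ satisfy
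\begin{align}
  &\int_\Omega\rho^0\phi(0)dx
  +\int_{\Omega_T}(\rho\pa_t\phi+\rho v\cdot\na\phi)dxdt=0, \label{1.wmass} \\
  &\int_\Omega\rho^0v^0\cdot\psi(0)dx
  +\int_{\Omega_T}\big(\rho v\cdot\pa_t\psi+\rho v\otimes v:\na\psi
  -\na p(\rho)\cdot\psi\big)dxdt \label{1.wmom} \\
  &\quad=\int_{\Omega_T}\Big(\sqrt{\nu\rho}\,\mathbb{S}_\nu:\na\psi
  +\frac{\kappa}{\theta^2}\Delta\lambda\na\lambda\cdot\psi
  +\frac{\kappa}{\theta}\lambda\Delta\lambda\diver\psi\Big)dxdt. \nonumber
\end{align}
\end{definition}

This is the definition of \cite{JuPh26}, except that we require the bounds on $\Delta\lambda$ and $\na\sqrt\lambda$ also when $\alpha=0$.

\begin{theorem}\label{thm.ex}
Let $-30/19<\alpha<1$, $\gamma>1$, and $\nu,\kappa,T>0$. For all initial data satisfying \eqref{1.data}, problem \eqref{1.mass}--\eqref{1.ic} has a weak solution on $[0,T]$.
\end{theorem}

The case $\alpha\in[-1,0]$ is \cite[Theorem 1]{JuPh26}. The larger range requires no additional argument.

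\subsection{Organization of the paper}

Section \ref{sec.prep} contains an auxiliary inequality and two identities for smooth functions. The Galerkin solutions are constructed in Section \ref{sec.gal}. We pass to the limit in the Galerkin index in Section \ref{sec.n} and remove the cutoff in Section \ref{sec.k}. Section \ref{sec.rem} comments on the scope of the method.


\section{Preparations}\label{sec.prep}

\subsection{Notation and standard tools}

We use the conventions $(\na v)_{ij}=\pa_jv_i$ and $(\diver A)_i=\sum_j\pa_jA_{ij}$, and $\sym A$ is the symmetric part of a matrix $A$. Apart from the Sobolev and Rellich embeddings, we need two textbook results.

The first is the {\em Moser estimate} \cite[Chap.~13, Sec.~3]{Tay11}. If $b\in C_0^\infty(\R)$, then $\rho\mapsto b(\rho)$ is Lipschitz continuous on bounded subsets of $H^5(\Omega)$, and $\|b(\rho)\|_{H^5}\le C(1+\|\rho\|_{H^5})$, where $C$ depends only on $b$ and on a bound for $\|\rho\|_{L^\infty}$.

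The second is the {\em Aubin--Lions lemma} \cite[Corollary 4]{Sim87}. Let $X\hookrightarrow Y\hookrightarrow Z$ be Banach spaces, the first embedding being compact. A bounded sequence in $L^\infty(0,T;X)$ whose time derivatives are bounded in $L^\infty(0,T;Z)$ is relatively compact in $C([0,T];Y)$.

\subsection{An auxiliary inequality}

The capillarity contributes to the entropy production through the integral
\begin{align*}
  J(\rho)=\frac1\theta\int_\Omega\rho^{\theta-1}\Delta\lambda\,\Delta\rho\,dx.
\end{align*}
For $\alpha<0$, the next lemma is the three-dimensional case of \cite[Theorem 2]{JuPh26}. Our proof uses the same two integrations by parts and the same splitting of the Hessian, which come from \cite{JuMa08}, but concludes with the Cauchy--Schwarz inequality. The bound $Q\le9A$ below is found in \cite{AlBr20}.

\begin{lemma}\label{lem.ineq}
Let $-30/19<\alpha<1$. There exists $C_0>0$ such that all positive $\rho\in C^2(\Omega)$ satisfy
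\begin{align*}
  J(\rho)\ge C_0\int_\Omega\big(|\na^2\lambda|^2+|\na\sqrt\lambda|^4\big)dx.
\end{align*}
\end{lemma}

\begin{proof}
Set $s=1/\theta-1\in(-1/3,15/4)$, $q=2\na\sqrt\lambda$, and
\begin{align*}
  A=\int_\Omega(\Delta\lambda)^2dx=\int_\Omega|\na^2\lambda|^2dx,\quad
  B=\int_\Omega|q|^2\Delta\lambda\,dx,\quad Q=\int_\Omega|q|^4dx.
\end{align*}
Since $\theta\rho^{\theta-1}\Delta\rho=\Delta\lambda+s|q|^2$, we have $\theta^2J(\rho)=A+sB$. The trace-free matrices $X=\na^2\lambda-\frac13\Delta\lambda\,\I$ and $Y=q\otimes q-\frac13|q|^2\I$ satisfy $\|X\|_{L^2}^2=\frac23A$ and $\|Y\|_{L^2}^2=\frac23Q$. Integrating $\diver(|\na\lambda|^2\na\lambda/\lambda)$ over $\Omega$, we obtain
\begin{align*}
  Q=B+2\int_\Omega\na^2\lambda:q\otimes q\,dx=\frac53B+2\int_\Omega X:Ydx,
  \quad\mbox{hence}\quad\Big|Q-\frac53B\Big|\le\frac43\sqrt{AQ}.
\end{align*}
Together with $B\le\sqrt{AQ}$, this gives $Q\le9A$ and $B\le3A$. It also gives $\frac53B\ge Q-\frac43\sqrt{AQ}\ge-\frac49A$. Therefore $A+sB\ge\min\{1+3s,1-\frac{4}{15}s\}A$. The minimum is positive, and $Q\le9A$ completes the proof.
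\end{proof}

\subsection{Two identities}

We call $(\rho,v)$ a {\em regular pair} on a time interval $I$ if $\rho>0$,
\begin{align*}
  \rho\in C(I;H^5(\Omega))\cap C^1(I;H^3(\Omega)),\quad
  v\in C(I;H^4(\Omega))\cap C^1(I;H^2(\Omega)),
\end{align*}
and the mass equation \eqref{1.mass} holds. The momentum equation is not assumed. By \eqref{1.K}, its residual is
\begin{align*}
  \Res=\Res(\rho,v)=\pa_t(\rho v)+\diver\Pi+f,
\end{align*}
where
\begin{align}\label{2.Pi}
  \Pi=\rho v\otimes v-\nu\rho\D(v)-\frac\kappa\theta\lambda\Delta\lambda\,\I,\quad
  f=2\rho^{\gamma/2}\na\rho^{\gamma/2}+\frac{\kappa}{\theta^2}\Delta\lambda\na\lambda.
\end{align}
With $u=v+c\na\log\rho$ and $h(\rho)=\rho^\gamma/(\gamma-1)$, we define the entropy and its production by
\begin{align*}
  E(\rho,v)&=\int_\Omega\Big(\frac\rho2|u|^2+2c^2|\na\sqrt\rho|^2+h(\rho)
  +\frac{\kappa}{2\theta^2}|\na\lambda|^2\Big)dx, \\
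  P(\rho,v)&=c\int_\Omega\Big(\rho|\na v|^2+\frac4\gamma|\na\rho^{\gamma/2}|^2\Big)dx
  +c\kappa J(\rho).
\end{align*}

\begin{lemma}[Entropy identity]\label{lem.ent}
Every regular pair satisfies
\begin{align*}
  \int_\Omega\Res\cdot u\,dx=\frac{d}{dt}E(\rho,v)+P(\rho,v).
\end{align*}
\end{lemma}

\begin{proof}
Let $D_t=\pa_t+v\cdot\na$, $w=\na\log\rho$, and $\mu=h'(\rho)-(\kappa/\theta)\rho^{\theta-1}\Delta\lambda$. Taking the gradient of $D_t\log\rho=-\diver v$, we find that
\begin{align}\label{2.w}
  \rho D_tw=-\diver(\rho\na v^T).
\end{align}
Since $\nu\D(v)=c\na v+c\na v^T$ and $\na p(\rho)-\diver\K(\rho)=\rho\na\mu$, it follows that
\begin{align*}
  \Res=\rho D_tu-c\diver(\rho\na v)+\rho\na\mu.
\end{align*}
We multiply by $u=v+cw$ and integrate, using \eqref{1.mass}:
\begin{align*}
  \int_\Omega\Res\cdot u\,dx=\frac{d}{dt}\int_\Omega\frac\rho2|u|^2dx
  +c\int_\Omega\rho|\na v|^2dx+c^2\int_\Omega\rho\na v:\na w\,dx
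  -\int_\Omega\mu\diver(\rho u)dx.
\end{align*}
The matrix $\na w$ is symmetric, so \eqref{2.w} yields
\begin{align*}
  \int_\Omega\rho\na v:\na w\,dx=\int_\Omega\rho D_tw\cdot w\,dx
  =\frac{d}{dt}\int_\Omega2|\na\sqrt\rho|^2dx.
\end{align*}
Finally, $-\diver(\rho u)=\pa_t\rho-c\Delta\rho$, and
\begin{align*}
  \int_\Omega\mu\pa_t\rho\,dx&=\frac{d}{dt}\int_\Omega
  \Big(h(\rho)+\frac{\kappa}{2\theta^2}|\na\lambda|^2\Big)dx, \\
  -\int_\Omega\mu\Delta\rho\,dx&=\frac4\gamma\int_\Omega|\na\rho^{\gamma/2}|^2dx
  +\kappa J(\rho).
\end{align*}
Inserting these identities proves the lemma.
\end{proof}

\begin{lemma}[Truncation identity]\label{lem.trunc}
For every regular pair and every $\beta\in C_0^\infty(0,\infty)$,
\begin{align*}
  \beta(\rho)\Res=\pa_t(\beta(\rho)\rho v)+\diver(\beta(\rho)\Pi)
  +\beta(\rho)f+\rho\beta'(\rho)g,
\end{align*}
where
\begin{align}\label{2.g}
  g=\rho v\diver v+2\nu\sqrt\rho\,\D(v)\na\sqrt\rho
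  +\frac{\kappa}{\theta^2}\Delta\lambda\na\lambda.
\end{align}
\end{lemma}

\begin{proof}
By the product rule, we need to show that $\rho v\pa_t\rho+\Pi\na\rho=-\rho g$. This follows from $\pa_t\rho+v\cdot\na\rho=-\rho\diver v$ and $\theta\lambda\na\rho=\rho\na\lambda$.
\end{proof}


\section{Construction of approximate solutions}\label{sec.gal}

\subsection{The Galerkin scheme}

We first choose smooth data $(\rho_n^0,v_n^0)$, $n\in\N$, such that
\begin{equation}\label{3.data}
\begin{aligned}
  &1/n\le\rho_n^0\le n,\quad \sup_nE(\rho_n^0,v_n^0)<\infty, \\
  &\sqrt{\rho_n^0}\to\sqrt{\rho^0},\quad
  \sqrt{\rho_n^0}v_n^0\to\sqrt{\rho^0}v^0\quad\mbox{strongly in }L^2(\Omega).
\end{aligned}
\end{equation}
To this end, let $r_n=\min\{n,\max\{\rho^0,1/n\}\}$. Then $r_n\le\rho^0+1$, $\sqrt{r_n}\to\sqrt{\rho^0}$ in $L^2(\Omega)$, and the gradients of $\sqrt{r_n}$ and $r_n^\theta$ are dominated by those of $\sqrt{\rho^0}$ and $(\rho^0)^\theta$. For fixed $n$, the mollifications of $r_n\in H^1(\Omega)$ take values in $[1/n,n]$, so each of their powers converges in $H^1(\Omega)$ to the same power of $r_n$. We let $\rho_n^0$ be a sufficiently fine mollification and set $v_n^0=\Lambda_n^0/\sqrt{\rho_n^0}$, where $\Lambda_n^0$ is smooth and converges to $\sqrt{\rho^0}v^0$ in $L^2(\Omega)$. This gives \eqref{3.data}. We write $u_n^0=v_n^0+c\na\log\rho_n^0$.

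Next, fix $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $k\in\N$, set
\begin{align*}
  \beta_k(r)=\chi\Big(\frac{\log r}{k}\Big)\quad\mbox{for }r>0,\qquad
  \beta_k(r)=0\quad\mbox{for }r\le0.
\end{align*}
Then
\begin{align}\label{3.beta}
  \beta_k=1\mbox{ on }[e^{-k},e^k],\quad
  \beta_k=0\mbox{ outside }(e^{-2k},e^{2k}),\quad
  |r\beta_k'(r)|\le\frac{\|\chi'\|_{L^\infty}}{k}.
\end{align}
Let $(e_j)_{j\in\N}$ be the real trigonometric orthonormal basis of $L^2(\Omega;\R^3)$. At level $n$, we use the $n^2+1$ functions
\begin{align*}
  \Phi_0(r,x)=\beta_n(r)u_n^0(x),\qquad
  \Phi_{(k,j)}(r,x)=\beta_k(r)e_j(x),\quad 1\le k,j\le n,
\end{align*}
and we label them by a single index $i$. The function $\Phi_0$ only serves to represent the initial velocity. The unknowns are the density $\rho$ and a vector $a(t)=(a_i(t))\in\R^{n^2+1}$. They determine the velocities
\begin{align*}
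  u(t,x)=\sum_ia_i(t)\Phi_i(\rho(t,x),x),\quad v=u-c\na\log\rho,
\end{align*}
and are required to solve
\begin{align}
  &\pa_t\rho+\diver(\rho u)=c\Delta\rho, \label{3.mass} \\
  &\frac1n a_i'+\int_\Omega\Res(\rho,v)\cdot\Phi_i(\rho,x)dx=0
  \quad\mbox{for all }i, \label{3.mom}
\end{align}
with $\rho(0)=\rho_n^0$, $a_0(0)=1$, and $a_{(k,j)}(0)=0$. Since $\beta_n(\rho_n^0)=1$, we have $v(0)=v_n^0$. Observe that \eqref{3.mass} is exactly the mass equation \eqref{1.mass} for $(\rho,v)$.

\subsection{Global solvability}

\begin{lemma}\label{lem.gal}
For every $n\in\N$, problem \eqref{3.mass}--\eqref{3.mom} has a solution on $[0,\infty)$ such that $a$ is of class $C^1$ and $(\rho,v)$ is a regular pair. For all $t\ge0$,
\begin{align}\label{3.ent}
  E(\rho,v)(t)+\frac{|a(t)|^2}{2n}+\int_0^tP(\rho,v)d\tau
  =E(\rho_n^0,v_n^0)+\frac{1}{2n}.
\end{align}
\end{lemma}

\begin{proof}
{\em Step 1: Local existence.} We expand $\Res(\rho,v)$ by the chain rule and replace $\pa_t\rho$ everywhere by $c\Delta\rho-\diver(\rho u)$. The result has the form
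\begin{align*}
  \Res(\rho,v)=\rho\sum_\ell a_\ell'\Phi_\ell(\rho,x)+\Res_0,
\end{align*}
where $\Res_0$ is a smooth function of $x$, $a$, $\rho>0$, and the spatial derivatives of $\rho$ up to order three. The matrix $M(\rho)$ with entries $\int_\Omega\rho\,\Phi_i\cdot\Phi_\ell\,dx$ is symmetric and positive semidefinite. Hence, given \eqref{3.mass}, equation \eqref{3.mom} is equivalent to
\begin{align*}
  a'=F(\rho,a):=-\Big(\frac1n\I+M(\rho)\Big)^{-1}
  \Big(\int_\Omega\Res_0\cdot\Phi_i\,dx\Big)_i,
\end{align*}
and the inverse matrix has norm at most $n$. By the embedding $H^5(\Omega)\hookrightarrow C^3(\Omega)$ and the Moser estimate, the maps $F$ and $(\rho,a)\mapsto\rho u\in H^5(\Omega)$ are bounded and Lipschitz continuous on each set
\begin{align*}
  B_L=\big\{(\rho,a):\ \|\rho\|_{H^5}\le L,\ \rho\ge1/L,\ |a|\le L\big\}.
\end{align*}
We write the problem as
\begin{align}\label{3.duh}
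  \rho(t)=e^{ct\Delta}\rho(0)-\int_0^te^{c(t-\tau)\Delta}\diver(\rho u)d\tau,\quad
  a(t)=a(0)+\int_0^tF(\rho,a)d\tau.
\end{align}
The heat semigroup preserves lower bounds, does not increase the $H^5$ norm, and satisfies $\|e^{ct\Delta}\diver z\|_{H^5}\le Ct^{-1/2}\|z\|_{H^5}$. Thus, for data in $B_L$, the right-hand side of \eqref{3.duh} defines a contraction on $C([0,t_0];B_{2L})$ for some $t_0>0$ depending only on $L$ and $n$. We obtain a solution on a maximal interval $[0,t_*)$, and if $t_*<\infty$, it does not stay in any $B_L$. Equation \eqref{3.mass} shows that $\pa_t\rho\in C([0,t_*);H^3(\Omega))$, so $(\rho,v)$ is a regular pair.

{\em Step 2: Continuation.} We multiply \eqref{3.mom} by $a_i$, sum over $i$, and apply Lemma \ref{lem.ent}. This proves \eqref{3.ent} for $t<t_*$. Since $E\ge0$ and, by Lemma \ref{lem.ineq}, $P\ge0$, the vector $a$ is bounded.

By \eqref{3.beta}, $u=0$ wherever $\rho\ge e^{2n}$. Testing \eqref{3.mass} with $z=\max\{\rho-e^{2n},0\}$ therefore gives
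\begin{align*}
  \frac12\frac{d}{dt}\int_\Omega z^2dx+c\int_\Omega|\na z|^2dx
  =\int_\Omega\rho u\cdot\na z\,dx=0.
\end{align*}
As $z(0)=0$, we infer that $\rho\le e^{2n}$. The test function $\min\{\rho-e^{-2n},0\}$ shows in the same way that $\rho\ge e^{-2n}$.

In view of these bounds, \eqref{3.duh} and the Moser estimate imply that $y(t)=1+\|\rho(t)\|_{H^5}$ satisfies
\begin{align*}
  y(t)\le y(0)+C_n\int_0^t(t-\tau)^{-1/2}y(\tau)d\tau\quad\mbox{for }t<t_*.
\end{align*}
Choose $K>0$ with $C_n\int_0^\infty\tau^{-1/2}e^{-K\tau}d\tau\le1/2$. Multiplying by $e^{-Kt}$ and taking the supremum over compact subintervals of $[0,t_*)$, we obtain $y(t)\le2y(0)e^{Kt}$. If $t_*$ were finite, the solution would stay in some $B_L$. Hence $t_*=\infty$.
\end{proof}

\subsection{Uniform estimates}

We denote the solution at level $n$ by $(\rho_n,v_n,a^n)$ and set
\begin{align*}
  \lambda_n=\rho_n^\theta,\quad\Lambda_n=\sqrt{\rho_n}v_n,\quad
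  \G_n=\sqrt{\rho_n}\na v_n.
\end{align*}
The quantities $\Pi_n$, $f_n$, $g_n$ are given by \eqref{2.Pi} and \eqref{2.g} with $(\rho,v)=(\rho_n,v_n)$.

\begin{lemma}\label{lem.est}
There exists $C>0$, independent of $n$, such that $|a^n(t)|\le C\sqrt n$ on $[0,T]$ and
\begin{align}
  \|\Lambda_n\|_{L^\infty(0,T;L^2)}+\|\rho_n^{\gamma/2}\|_{L^\infty(0,T;L^2)}
  +\|\sqrt{\rho_n}\|_{L^\infty(0,T;H^1)}+\|\lambda_n\|_{L^\infty(0,T;H^1)}&\le C,
  \label{3.est1} \\
  \|\G_n\|_{L^2(\Omega_T)}+\|\na\rho_n^{\gamma/2}\|_{L^2(\Omega_T)}
  +\|\lambda_n\|_{L^2(0,T;H^2)}+\|\na\sqrt{\lambda_n}\|_{L^4(\Omega_T)}&\le C,
  \label{3.est2} \\
  \|\Pi_n\|_{L^2(0,T;L^1)}+\|f_n\|_{L^2(0,T;L^1)}+\|g_n\|_{L^2(0,T;L^1)}&\le C.
  \label{3.est3}
\end{align}
\end{lemma}

\begin{proof}
The bound on $a^n$ and estimates \eqref{3.est1}--\eqref{3.est2} follow from \eqref{3.ent}, \eqref{3.data}, and Lemma \ref{lem.ineq}. Here we use $\sqrt\rho v=\sqrt\rho u-2c\na\sqrt\rho$, and we note that $\lambda_n$ is bounded in $L^\infty(0,T;L^2(\Omega))$ because $\sqrt{\rho_n}$ is bounded in $L^\infty(0,T;L^6(\Omega))$ and $2\theta<3$. Each term of $\Pi_n$, $f_n$, and $g_n$ is the product of a factor bounded in $L^\infty(0,T;L^2(\Omega))$ and a factor bounded in $L^2(\Omega_T)$. This gives \eqref{3.est3}.
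\end{proof}


\section{Limit $n\to\infty$}\label{sec.n}

\subsection{Compactness of the density}

By \eqref{3.est1}, both $\na\rho_n=2\sqrt{\rho_n}\na\sqrt{\rho_n}$ and $\rho_nv_n=\sqrt{\rho_n}\Lambda_n$ are bounded in $L^\infty(0,T;L^{3/2}(\Omega))$. Thus $\rho_n$ is bounded in $L^\infty(0,T;W^{1,3/2}(\Omega))$, and $\pa_t\rho_n$ is bounded in $L^\infty(0,T;W^{-1,3/2}(\Omega))$. The embedding $W^{1,3/2}(\Omega)\hookrightarrow L^2(\Omega)$ is compact, and the Aubin--Lions lemma provides a subsequence, not relabeled, with
\begin{align*}
  \rho_n\to\rho\quad\mbox{strongly in }C([0,T];L^2(\Omega))\mbox{ and a.e.\ in }\Omega_T.
\end{align*}
Let $\lambda=\rho^\theta$. As $\sqrt{\rho_n}$ and $\lambda_n$ are bounded in $L^6(\Omega_T)$, they converge strongly in $L^2(\Omega_T)$. The inequality $\|\na z\|_{L^2}^2\le\|z\|_{L^2}\|\Delta z\|_{L^2}$ for $z=\lambda_n-\lambda$ and \eqref{3.est2} then show that
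\begin{align}\label{4.strong}
  \sqrt{\rho_n}\to\sqrt\rho,\quad\lambda_n\to\lambda,\quad
  \na\lambda_n\to\na\lambda\quad\mbox{strongly in }L^2(\Omega_T).
\end{align}
After passing to a further subsequence, we have, weakly in $L^2(\Omega_T)$,
\begin{equation}\label{4.weak}
\begin{aligned}
  &\Lambda_n\rightharpoonup\Lambda,\quad\G_n\rightharpoonup\G,\quad
  \Delta\lambda_n\rightharpoonup\Delta\lambda, \\
  &\na\sqrt{\rho_n}\rightharpoonup\na\sqrt\rho,\quad
  \na\rho_n^{\gamma/2}\rightharpoonup\na\rho^{\gamma/2},\quad
  \na\sqrt{\lambda_n}\rightharpoonup\na\sqrt\lambda.
\end{aligned}
\end{equation}
The limits of the derivatives of powers of $\rho_n$ are identified by the a.e.\ convergence of $\rho_n$. We define
\begin{align*}
  v=\Lambda/\sqrt\rho\ \mbox{ on }\{\rho>0\},\qquad v=0\ \mbox{ on }\{\rho=0\},
  \qquad\T_\nu=\sqrt\nu\,\G.
\end{align*}
Then $\sqrt\rho v=\mathrm{1}_{\{\rho>0\}}\Lambda$ and $\rho v=\sqrt\rho\Lambda$. We do not need to know whether $\Lambda$ vanishes in vacuum. The regularity \eqref{1.reg} follows from Lemma \ref{lem.est} by weak lower semicontinuity. Since $\rho_nv_n\rightharpoonup\rho v$ weakly in $L^1(\Omega_T)$ and $\rho_n^0\to\rho^0$ in $L^1(\Omega)$, the mass equation \eqref{1.wmass} holds.

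\subsection{Compactness of the truncated momentum}

Fix $k\in\N$ and set $m_n=\beta_k(\rho_n)\rho_nv_n$. By Lemma \ref{lem.trunc}, equation \eqref{3.mom} with $i=(k,j)$ reads, for $n\ge\max\{k,j\}$,
\begin{equation}\label{4.eq}
\begin{aligned}
  \frac{d}{dt}&\bigg(\int_\Omega m_n\cdot e_j\,dx+\frac{a^n_{(k,j)}}{n}\bigg) \\
  &=\int_\Omega\beta_k(\rho_n)\big(\Pi_n:\na e_j-f_n\cdot e_j\big)dx
  -\int_\Omega\rho_n\beta_k'(\rho_n)g_n\cdot e_j\,dx.
\end{aligned}
\end{equation}
Moreover, with $b_k(r)=\beta_k(r)+r\beta_k'(r)$, the chain rule gives
\begin{align}\label{4.grad}
  \na m_n=\beta_k(\rho_n)\sqrt{\rho_n}\,\G_n
  +2b_k(\rho_n)\Lambda_n\otimes\na\sqrt{\rho_n}.
\end{align}

\begin{lemma}\label{lem.comp}
Let $b:[0,\infty)\to\R$ be continuous with compact support in $(0,\infty)$. Then $b(\rho_n)\Lambda_n\to b(\rho)\sqrt\rho v$ strongly in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
Choose $k$ such that $\beta_k=1$ on the support of $b$. Wherever $b_k(\rho_n)\neq0$, we have $|\na\sqrt{\rho_n}|\le C_k|\na\lambda_n|$. Hence \eqref{4.grad}, H\"older's inequality, and Lemma \ref{lem.est} yield
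\begin{align*}
  \|m_n\|_{L^2(0,T;W^{1,3/2})}\le C_k\Big(\|\G_n\|_{L^2(\Omega_T)}
  +\|\Lambda_n\|_{L^\infty(0,T;L^2)}\big(1+\|\na\lambda_n\|_{L^2(0,T;L^6)}\big)\Big)\le C_k.
\end{align*}
Let $\pi_N$ be the orthogonal projection onto the span of $e_1,\ldots,e_N$. The unit ball of $W^{1,3/2}(\Omega)$ is relatively compact in $L^2(\Omega)$, so $\pi_N$ converges to the identity uniformly on this ball. Consequently,
\begin{align}\label{4.tail}
  \sup_n\|m_n-\pi_Nm_n\|_{L^2(\Omega_T)}\to0\quad\mbox{as }N\to\infty.
\end{align}
For fixed $j$, the bracket on the left-hand side of \eqref{4.eq} is bounded in $H^1(0,T)$, by Lemma \ref{lem.est} and \eqref{3.beta}. Since $|a^n|/n\le C/\sqrt n$, the functions $t\mapsto\int_\Omega m_n\cdot e_j\,dx$ form a relatively compact sequence in $L^2(0,T)$. Thus $(\pi_Nm_n)_n$ is relatively compact in $L^2(\Omega_T)$ for each $N$, and by \eqref{4.tail}, so is $(m_n)$.

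The product $m_n=\beta_k(\rho_n)\sqrt{\rho_n}\Lambda_n$ converges weakly to $\beta_k(\rho)\rho v$, so the convergence is strong in $L^2(\Omega_T)$. Finally, $b(\rho_n)\Lambda_n=(b(\rho_n)/\sqrt{\rho_n})m_n$, and the first factor is uniformly bounded and converges a.e.
\end{proof}

\subsection{The truncated equations}

We introduce the integrable functions
\begin{align*}
  \Pi=\sqrt\rho v\otimes\sqrt\rho v-\sqrt{\nu\rho}\,\mathbb{S}_\nu
  -\frac\kappa\theta\lambda\Delta\lambda\,\I,\quad
  f=2\rho^{\gamma/2}\na\rho^{\gamma/2}+\frac{\kappa}{\theta^2}\Delta\lambda\na\lambda,
\end{align*}
where $\mathbb{S}_\nu=\sym\T_\nu$.

\begin{lemma}\label{lem.lim}
Let $\psi(t,x)=\eta(t)e_j(x)$, where $\eta\in C_0^\infty([0,T))$ and $j\in\N$. There exists $C_\psi>0$ such that, for all $k\in\N$,
\begin{align}\label{4.mom}
  \bigg|\int_\Omega\beta_k(\rho^0)\rho^0v^0\cdot\psi(0)dx
  +\int_{\Omega_T}\beta_k(\rho)\big(\rho v\cdot\pa_t\psi+\Pi:\na\psi
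  -f\cdot\psi\big)dxdt\bigg|\le\frac{C_\psi}{k}.
\end{align}
Furthermore, in the sense of distributions,
\begin{align}\label{4.T}
  \na(\beta_k(\rho)\rho v)=\beta_k(\rho)\sqrt\rho\,\G
  +2b_k(\rho)\sqrt\rho v\otimes\na\sqrt\rho.
\end{align}
\end{lemma}

\begin{proof}
We multiply \eqref{4.eq} by $\eta$ and integrate in time:
\begin{align*}
  \int_\Omega m_n(0)\cdot\psi(0)dx
  &+\int_{\Omega_T}\big(m_n\cdot\pa_t\psi+\beta_k(\rho_n)\Pi_n:\na\psi
  -\beta_k(\rho_n)f_n\cdot\psi\big)dxdt \\
  &=\int_{\Omega_T}\rho_n\beta_k'(\rho_n)g_n\cdot\psi\,dxdt
  -\frac1n\int_0^Ta^n_{(k,j)}\eta'dt.
\end{align*}
By \eqref{3.beta} and Lemma \ref{lem.est}, the modulus of the right-hand side is at most $C_\psi(1/k+1/\sqrt n)$. On the left-hand side, $m_n(0)\to\beta_k(\rho^0)\rho^0v^0$ in $L^1(\Omega)$ by \eqref{3.data}, and $m_n\to\beta_k(\rho)\rho v$ in $L^2(\Omega_T)$. Up to constant factors, the terms of $\beta_k(\rho_n)\Pi_n$ and $\beta_k(\rho_n)f_n$ are
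\begin{align*}
  &[\beta_k(\rho_n)\Lambda_n]\otimes\Lambda_n,\quad
  [\beta_k(\rho_n)\sqrt{\rho_n}]\sym\G_n,\quad
  [\beta_k(\rho_n)\lambda_n]\Delta\lambda_n\I, \\
  &[\beta_k(\rho_n)\rho_n^{\gamma/2}]\na\rho_n^{\gamma/2},\quad
  [\beta_k(\rho_n)\na\lambda_n]\Delta\lambda_n.
\end{align*}
Each factor in square brackets converges strongly in $L^2(\Omega_T)$: the first by Lemma \ref{lem.comp}, the last by \eqref{4.strong}, and the other three by dominated convergence. The remaining factors converge weakly by \eqref{4.weak}. Since $\beta_k(\rho)\Lambda=\beta_k(\rho)\sqrt\rho v$, the weak $L^1(\Omega_T)$ limits of $\beta_k(\rho_n)\Pi_n$ and $\beta_k(\rho_n)f_n$ are $\beta_k(\rho)\Pi$ and $\beta_k(\rho)f$. This proves \eqref{4.mom}.

Identity \eqref{4.T} is the limit of \eqref{4.grad}. Its terms are again products of a strongly and a weakly convergent factor, by Lemma \ref{lem.comp} with $b=b_k$.
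\end{proof}


\section{From truncated to weak solutions}\label{sec.k}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
We have already verified \eqref{1.reg} and \eqref{1.wmass}. It remains to let $k\to\infty$ in Lemma \ref{lem.lim}. By \eqref{3.beta}, the functions $\beta_k(\rho)$ and $b_k(\rho)$ are uniformly bounded and converge pointwise to $\mathrm{1}_{\{\rho>0\}}$. The functions $\sqrt\rho v$, $\rho v$, $\Pi$, and $f$ vanish a.e.\ on $\{\rho=0\}$. For $f$, this uses the fact that the gradient of the Sobolev function $\lambda$ vanishes a.e.\ on $\{\lambda=0\}$. Likewise, $\rho^0v^0=0$ on $\{\rho^0=0\}$. Dominated convergence in \eqref{4.mom} therefore gives
\begin{align*}
  \int_\Omega\rho^0v^0\cdot\psi(0)dx
  +\int_{\Omega_T}\big(\rho v\cdot\pa_t\psi+\Pi:\na\psi-f\cdot\psi\big)dxdt=0
\end{align*}
for $\psi=\eta e_j$. Every $\psi\in C_0^\infty([0,T)\times\Omega;\R^3)$ is the limit in $C^1([0,T]\times\Omega)$ of its spatial Fourier sums, so the identity holds for all such $\psi$. As $\na p(\rho)=2\rho^{\gamma/2}\na\rho^{\gamma/2}$, this is \eqref{1.wmom}.

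In the same way, \eqref{4.T} becomes
\begin{align*}
  \na(\rho v)=\sqrt\rho\,\G+2\sqrt\rho v\otimes\na\sqrt\rho
\end{align*}
in the sense of distributions. The right-hand side is integrable, so the identity holds a.e. Multiplying by $\nu$, we arrive at \eqref{1.T}.
\end{proof}


\section{Remarks}\label{sec.rem}

\begin{remark}[Range for $\alpha$]\rm
The restriction $\alpha\ge-1$ in \cite{JuPh26} is caused by a remainder containing the factor $\rho^{(\alpha+1)/2}$, which arises when the Korteweg term is tested with a nonlinear function of the velocity; see \cite[Sec.~7]{JuPh26}. No such term occurs in Lemma \ref{lem.trunc}. In our proof, the lower bound on $\alpha$ is needed only for Lemma \ref{lem.ineq}. We do not claim that the range in Theorem \ref{thm.ex} is optimal.
\end{remark}

\begin{remark}[Role of the capillarity]\rm
The compactness in Lemma \ref{lem.comp} relies on the bound for $\na\lambda_n$ in $L^2(0,T;L^6(\Omega))$, which requires $\kappa>0$. The argument does not apply to the degenerate Navier--Stokes equations without capillarity.
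\end{remark}

\begin{remark}[Energy inequality]\rm
The scheme preserves one combination of the energy and the BD entropy, namely \eqref{3.ent}. This yields all the bounds in \eqref{1.reg}. We do not prove that the limit satisfies the energy and BD entropy inequalities separately. Neither of them is part of Definition \ref{def.weak} or of the statement of \cite[Theorem 1]{JuPh26}.
\end{remark}


\end{document}
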